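# Amalgamation under the additive axioms for $\mathbb F_p((t))$

Claude

*Autonomous unpublished manuscript*

## Abstract

Kuhlmann showed that the obvious axioms for $\mathbb F_p((t))$ are incomplete and proposed to add a scheme (PDOA) about additive polynomials. We prove that the enlarged system has the amalgamation property, while the obvious axioms do not. More precisely, any two extensions of one of its models which keep the uniformizer and the residue field have a free compositum which keeps them too. There is no restriction on rank, transcendence degree or $p$, and no resolution of singularities is used. The proof attaches a pro-unipotent group to an immediate extension and shows that (PDOA) makes this group split. We also show that every proper elementary extension of $\mathbb F_p((t))$ has transcendence degree at least $2^{\aleph_0}$. Completeness of the enlarged system remains open.

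## 1 Amalgamation and additive polynomials

Valuations are written additively. For a valued field $(K,v)$ we write $vK$, $Kv$ and $\mathcal O_v$ for its value group, residue field and valuation ring. We call a valued field containing $\mathbb F_p(t)$ **$t$-adic** if $vt$ is its least positive value and its residue field is $\mathbb F_p$. Our starting point is the axiom system

$$(K,v)\text{ is $t$-adic, henselian and defectless, and } vK \text{ is a } \mathbb Z\text{-group.}\tag{1}$$

Kuhlmann [K1, Theorem 3] constructed a model of (1) which, unlike $\mathbb F_p((t))$, violates the sentence

$$\forall X\,\exists Y\,\exists X_0\dots\exists X_{p-1}\quad X=Y+X_0^p-X_0+tX_1^p+\dots+t^{p-1}X_{p-1}^p\ \wedge\ vY\ge 0 .\tag{2}$$

He proposed the following remedy. A sum of subgroups $G_0,\dots,G_n$ of $(K,+)$ is **pseudo direct** if for each nonzero $z$ in the sum there are $z_i\in G_i$ with $v(z-\sum z_i)>vz$ and $v\sum z_i=\min vz_i$.

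**(PDOA)** If $f_0,\dots,f_n\in K[X]$ are additive and $S=f_0(K)+\dots+f_n(K)$ is pseudo direct, then $v(z-S)$ has a maximum for every $z\in K$.

This scheme holds in all maximal fields, and together with (1) it implies (2) [K1, Theorem 5 and Lemma 6]. The main question of [K1], stated here with a constant for $t$, is:

**Is (1) + (PDOA) complete?**

Optimal approximation in $\mathbb F_p((t))$ was later proved for all additive polynomials [DK] and strengthened to extremality [AKP], [AK]. The existential theory is decidable without the constant $t$ [AF]. With $t$, it is decidable given resolution of singularities [DS] or a weak consequence of it [ADF]. Proofs of resolution in positive characteristic have recently been announced (see [PS]), but these applications concern existential sentences only. The survey [K3] lists the questions on the full theory as open.

We do not settle completeness, model completeness or decidability. We remove one obstacle singled out in [K1]. The classical Ax–Kochen–Ershov arguments rely on the uniqueness of maximal immediate extensions, which is not available here. One may therefore ask for less:

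**Can two extensions of a model at least be embedded in a common one?**

A negative answer would refute model completeness. Our main result gives a positive answer.

**Theorem 1** *Let $(K,v)$ be a model of (1) + (PDOA), and let $(L,v)$ and $(N,v)$ be $t$-adic extensions of it. Then $L\otimes_KN$ is a domain, and its quotient field has a $t$-adic valuation extending those of $L$ and $N$.*

This applies in particular to every model $K$ of $\mathrm{Th}(\mathbb F_p((t)),v_t,t)$.

**Corollary 2** *The theory (1) + (PDOA) has the amalgamation property. In particular, any two maximal immediate extensions of a model $K$ embed over $K$ in a common model. If each of two existential sentences with parameters from $K$ holds in some $t$-adic extension of $K$, then so does their conjunction.*

The hypothesis on additive polynomials cannot be dropped.

**Theorem 3** *There is a model of (1) with two immediate extensions which do not embed over it in a common $t$-adic field.*

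For tame fields one proves such embedding results by passing through a tower of intermediate models, one transcendental at a time [K2]. No such tower exists here.

**Theorem 4** *Let $L$ be a model of (1) and (2) which properly contains $\mathbb F_p((t))$. Then $\operatorname{trdeg}L|\mathbb F_p((t))\ge2^{\aleph_0}$. In particular, this holds for every proper elementary extension of $\mathbb F_p((t))$.*

At the end of [K1, Section 4] it is asked whether the counterexample can be chosen so that (PDOA) is restored only by extensions of infinite transcendence degree. By Theorem 4, every counterexample of transcendence degree 1 over $\mathbb F_p((t))$ has this property, as far as extensions satisfying (1) are concerned.

The proof of Theorem 1 treats all transcendentals at once. For a suitable immediate extension $M|K$, the graded ring of $M\otimes_KM$ is a Hopf algebra, because $M$ and $K$ have the same graded ring. The corresponding group is pro-unipotent, and the obstruction to amalgamation is a torsor under it. The additive characters of this group come from pseudo-convergent sequences, and (PDOA) controls the relations between them. This forces the group to be split, so that its torsors are limits of affine spaces. An induction over the convex subgroups of $vK$ then gives the theorem in arbitrary rank.

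Several ingredients have precedents. Graded reductions are taken from Temkin [T]. Tensor products over algebraically closed valued fields were studied by Poineau [P] and Ben Yaacov [BY]. Group structures on reductions of neighbourhoods of a diagonal occur in the ramification theory of Abbes and Saito [AS]. Lemma 7 uses a normalization of additive polynomials as in [DK], and Lemma 13 uses a reduction step of Tits (see [CGP, Appendix B]).

## 2 Formally $t$-adic rings

A domain containing $\mathbb F_p(t)$ will be called **formally $t$-adic** if its quotient field admits a $t$-adic valuation.

**Lemma 5**
*a) The class of formally $t$-adic domains is closed under $\mathbb F_p(t)$-subalgebras, ultraproducts and directed unions.*

*b) If $w$ is a valuation on a field $E$, trivial on $\mathbb F_p(t)$, and $Ew$ is formally $t$-adic, then so is $E$. Hence rational function fields and Laurent series fields over formally $t$-adic fields are formally $t$-adic.*

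*c) A henselian $t$-adic field $(L,v)$ has no $t$-adic valuation other than $v$.*

Proof: Part a) is clear, since a directed union embeds in an ultraproduct of its members. For b), compose $w$ with a $t$-adic valuation of $Ew$.

For c), let $v'$ be $t$-adic and take $a\in\mathcal O_v$. By Hensel's Lemma, $ta^p=y^p-y$ for some $y\in L$. If $v'a<0$, then $v'(ta^p)=pv'y$, so $v't$ is divisible by $p$, which is impossible. Thus $v'$ is a coarsening of $v$. As $v't>0$, the two coincide. □

If $K$ is a model of (1) and $q$ is a power of $p$, then $1,t,\dots,t^{q-1}$ is a basis of $K|K^q$ [K1, Lemma 18], and

$$v\sum_{i<q}t^ia_i^q=\min_i v(t^ia_i^q).\tag{3}$$

**Lemma 6** *Let $F$ and $N$ be $t$-adic extensions of a model $K$ of (1). If they embed over $K$, as fields, in a formally $t$-adic field $\Omega$, then $F\otimes_KN$ is a formally $t$-adic domain.*

Proof: We first show that $F|K$ is regular. It is separable, since $K^{1/p}=K(t^{1/p})$ and $t\notin F^p$. Suppose that $\alpha\in vF$ and $n\alpha\in vK$. Write $n\alpha=n\beta+i\,vt$ with $\beta\in vK$ and $0\le i<n$. Then $0\le\alpha-\beta<vt$, so $\alpha=\beta$. Hence every finite subextension of $F|K$ is immediate, and thus trivial.

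By Lemma 5 we may assume that $F$ is the function field of a smooth geometrically integral $K$-variety $X$. The embedding of $F$ gives a point of $X(\Omega)$. Expansion at this point embeds $\Omega(X)$ in $\Omega((s_1))\cdots((s_n))$, which is formally $t$-adic. Finally, $F\otimes_KN\subset\Omega(X)$. □

## 3 Optimal approximation and coarsenings

Let $K$ be a model of (1). For a nonzero convex subgroup $H$ of $vK$, let $w=w_H$ be the corresponding coarsening. It is trivial on $\mathbb F_p(t)$, henselian and defectless. Its value group $vK/H$ is divisible, and (3) holds for $w$. The residue field $Kw$, with its induced valuation, is again a model of (1).

Now take any valued field $(K,w)$ of characteristic $p$ with divisible value group. Let $f=\sum_{i=1}^mf_i(X_i)$ be an additive polynomial over $\mathcal O_w$, and let $c_iX_i^{q_i}$ be the highest term of $f_i\neq0$. We call $f$ **anisotropic** if the reduction of $\sum c_iX_i^{q_i}$ has no nontrivial zero over $Kw$. In that case

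$$wf(a)=\min_iq_i\,wa_i\qquad\text{whenever this minimum is negative.}\tag{4}$$

Indeed, let $q=\max q_i$ and choose $\pi$ such that $q\,w\pi$ is the minimum. Writing $a_i=\pi^{q/q_i}b_i$ shows that the highest terms do not cancel, and all other terms have larger value.

We shall need the following property of $(K,w)$.

**(W)** Let $f$ be anisotropic and $e\in K$. If $w(e-f(K^m))$ contains an element $>-\varepsilon$ for every positive $\varepsilon\in wK$, then it contains an element $\ge0$.

Call a model of (1) **good** if $(K,w_H)$ satisfies (W) for every $H\neq0$.

**Lemma 7** *Every model of (1) + (PDOA) is good.*

Proof: Let $w=w_H$ be nontrivial, and take $f$ and $e$ as in (W). We shall enlarge $f^p$ to an anisotropic polynomial which is surjective.

Choose a power $q\ge3$ of $p$ with $q\ge pq_i$ for all $i$, and put $r_i=q/(pq_i)$. Substitute $X_i=\sum_{j<r_i}t^jY_{ij}^{r_i}$ in $f^p$. This gives an anisotropic polynomial $\sum_{i=1}^sh_i(Y_i)$ with image $f(K^m)^p$, in which each $h_i$ has highest term $b_iY_i^q$ with $b_i\in K^p$.

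The residues of the $b_i$ are linearly independent over $(Kw)^q$. By (3) and Gaussian elimination, their span has a basis whose values are pairwise incongruent modulo $qH$. After a change of variables in $\mathrm{GL}_s(\mathcal O_w)$, we may therefore assume that the values $vb_i\in H$ are pairwise incongruent modulo $q\,vK$. They are divisible by $p$, so $s<q$. Let $b_{s+1},\dots,b_q$ be powers of $t$ whose values represent the remaining classes. Put

$$h_i=b_iY_i^q\quad(s<i<q),\qquad h_q=b_qY_q^q+cY_q,$$

where $c$ is still to be chosen, with $vc\in H$. Then $h=\sum_{i=1}^qh_i$ is anisotropic.

All coefficients lie in $\mathcal O_w$. Hence there is $\beta\in H$ such that for $i<q$ we have $vh_i(y)=v(b_iy^q)$ whenever $v(b_iy^q)<\beta$. Choose $c$ with $vc-vb_q\equiv vt$ modulo $(q-1)H$ and with $vc$ so negative that

$$\gamma_0:=vc+\frac{vc-vb_q}{q-1}<\beta .$$

Note that $\gamma_0\notin vK$. Every $\gamma\in vK$ with $\gamma>\gamma_0$ is the value of some $h_q(y)$ in which the linear term dominates. Every $\gamma<\gamma_0$ is the value of some $h_i(y)$ in which the highest term dominates, where $\gamma\equiv vb_i$ modulo $q\,vK$.

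Since $Kv=\mathbb F_p$, each nonzero $z\in K$ thus admits $i$ and $y$ with $v(z-h_i(y))>vz$. Consequently the sum of the groups $h_i(K)$ is pseudo direct, and every inexact approximation from it can be improved. By (PDOA), the sum is all of $K$.

So we can write $e^p=f(a)^p+\sum_{i>s}h_i(y_i)$. Suppose that $w(e-f(a'))>-\varepsilon$. The element

$$(e-f(a'))^p=f(a-a')^p+\sum_{i>s}h_i(y_i)$$

is a value of $h$ at a tuple ending in $y_{s+1},\dots,y_q$. By (4), $q\,wy_i>-p\varepsilon$. As $\varepsilon$ is arbitrary, $wy_i\ge0$ for all $i>s$. Hence $w(e-f(a))\ge0$. □

**Lemma 8** *If $K$ is good, then so is $Kw_{H'}$ for every $H'\ne0$. If $w_H$ has rank 1, then the completion of $(K,w_H)$ satisfies (W).*

Proof: Let $0\neq H\subsetneq H'$. Lift an instance of (W) from $Kw_{H'}$ to $(K,w_H)$, keeping the degrees. The hypothesis of (W) is preserved, so there is a solution $a$ over $K$. By (4) it is $w_{H'}$-integral, and its residue solves the original problem.

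For the completion, (4) shows that the tuples $a$ with $w(e-f(a))>-\varepsilon$ form a bounded set. The bound does not change under small perturbations of $e$ and of the coefficients of $f$. So we may approximate these data, and the approximate solutions, by elements of $K$. □

## 4 Normed spaces and tensor products

A **normed space** over $(K,w)$ is a $K$-vector space $V$ with a map $w:V\setminus\{0\}\to\Lambda$, where $\Lambda\supset wK$ is an ordered abelian group. We set $w0=\infty$ and require the ultrametric inequality and $w(ax)=wa+wx$. For $\varepsilon\ge0$, an **$\varepsilon$-basis** is a basis $(e_i)$ such that

$$w\sum a_ie_i\le\min_iw(a_ie_i)+\varepsilon\qquad\text{for all }a_i\in K.$$

We call $V$ **separated** if every finite-dimensional subspace has a $0$-basis. This means that every vector has a best approximation in every finite-dimensional subspace. For field extensions, the property is transitive (see [D]).

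If a finite-dimensional space has an $\varepsilon$-basis, then it has one adapted to any given flag of subspaces. For $\varepsilon=0$ this is Gaussian elimination. In general, apply that case to the norm $\sum a_ie_i\mapsto\min w(a_ie_i)$.

We recall why every normed space over a maximal field is separated, as we shall reuse the argument. Let $V_0$ have a $0$-basis $e_1,\dots,e_r$, and suppose that $w(x-V_0)$ has no maximum. Choose $x_\nu=\sum a_{\nu i}e_i$ such that the values $s_\nu=w(x-x_\nu)$ are strictly increasing and cofinal in this set. For each $i$, the sets

$$B_{\nu i}=\{a\mid w((a-a_{\nu i})e_i)\ge s_\nu\}\tag{5}$$

form a nest. One of these nests has empty intersection, for otherwise we obtain a best approximation. This cannot happen over a maximal field. In particular, it cannot happen over a trivially valued field.

We write $\operatorname{gr}V=\bigoplus_{\delta}V^{\ge\delta}/V^{>\delta}$, and $\bar x$ for the initial form of $x$. Isometric embeddings induce injections on $\operatorname{gr}$. Every graded module over $\operatorname{gr}K$ is free.

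**Until the end of Section 5 we make the following assumptions.**

- $\Gamma=wK$ is nonzero and divisible, $(K,w)$ satisfies (W), and $K$ is separated over $K^q$ for all powers $q$ of $p$.
- Either $\Gamma$ is archimedean and $K$ is complete, or $\Gamma$ has no smallest nonzero convex subgroup.
- The positive elements of $\Gamma$ are coinitial among those of $\Lambda$, and $\Lambda$ is complete. The latter means that a set $S\subset\Lambda$ has a supremum whenever for each $\varepsilon>0$ there is $s\in S$ with $S\le s+\varepsilon$.

We call $V$ **almost separated** if every finite-dimensional subspace has an $\varepsilon$-basis for every $\varepsilon>0$. Unadorned tensor products are taken over $K$.

**Lemma 9** *Let $V$ be almost separated and $W$ any normed space. Then*
$$wz=\sup\Big\{\min_j(wx_j+wy_j)\ \Big|\ z=\sum x_j\otimes y_j\Big\}$$
*defines a norm on $V\otimes W$. If $(e_i)$ is an $\varepsilon$-basis of a finite-dimensional subspace of $V$, then*
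$$\mu\le w\sum e_i\otimes z_i\le\mu+\varepsilon,\qquad\text{where }\mu=\min_i(we_i+wz_i).\tag{6}$$

Proof: Let $V_0$ be the span of the $e_i$. Take another representation $\sum x_j\otimes y_j$ of $\sum e_i\otimes z_i$, and let $V_1$ be spanned by $V_0$ and the $x_j$. An adapted $\varepsilon'$-basis gives a projection $V_1\to V_0$ which lowers values by at most $\varepsilon'$. Its coordinates $\phi_i$ satisfy $w(\phi_i(x)e_i)\ge wx-\varepsilon-\varepsilon'$. Since $z_i=\sum_j\phi_i(x_j)y_j$, we get
$$\min_j(wx_j+wy_j)\le\mu+\varepsilon+\varepsilon'$$
for all $\varepsilon'>0$. This proves that the supremum exists and satisfies (6). The norm axioms follow. □

By (6), $w(x\otimes y)=wx+wy$, and the tensor norm is compatible with passing to subspaces of either factor. It is associative when all factors but one are almost separated. On algebras it is submultiplicative. If $M|K$ is a valued extension with values in $\Lambda$, then $\varepsilon$-bases of $V$ remain $\varepsilon$-bases of $V\otimes M$ over $M$. Moreover $(V\otimes M)\otimes_MW=V\otimes W$ isometrically, for every normed $M$-space $W$.

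If $V$ is separated, we may take $\varepsilon=0$ and obtain

$$\operatorname{gr}(V\otimes W)=\operatorname{gr}V\otimes_{\operatorname{gr}K}\operatorname{gr}W .\tag{7}$$

In this case the construction and (7) work over every valued field and for every $\Lambda$.

Call an extension $M|K$ **full** if $V\otimes M$ is separated over $M$ for every almost separated $V$. Every maximal field extending $K$, with values in $\Lambda$, is full.

**Lemma 10** *There is an immediate extension $M|K$ which is almost separated and full.*

Proof: Suppose first that $K$ is complete of rank 1. Then all real normed spaces over $K$ are almost separated [BGR, 2.6.2], and any maximal immediate extension will do.

Now suppose that $\Gamma$ has no smallest nonzero convex subgroup. By Zorn's Lemma, choose $M$ maximal among the immediate extensions of $K$ which are separated for every coarsening $w'\ne w$. Such an extension is almost separated. Indeed, given $\varepsilon>0$, take a nonzero convex subgroup not containing $\varepsilon$. A $0$-basis for the corresponding coarsening is an $\varepsilon$-basis for $w$.

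Assume that $M$ is not full. Then the situation of (5) occurs in an almost separated $M$-space, with $\bigcap_\nu B_{\nu i}=\emptyset$ for some $i$. Write $a_\nu=a_{\nu i}$. After passing to a cofinal subsequence, we have $a_\nu\notin B_{\mu i}$ for $\nu<\mu$, so that
$$s_\nu\le w(a_\mu-a_\nu)+we_i<s_\mu .$$
Thus $(a_\nu)$ is pseudo-convergent and has no limit in $M$. Put $\gamma_\nu=w(a_{\nu+1}-a_\nu)$. An $\varepsilon$-basis adapted to $V_0\subset V_0+Mx$ shows that the $s_\nu$, and hence the $\gamma_\nu$, eventually differ by at most $\varepsilon$.

By [KA, Theorems 2 and 3], there is a proper immediate extension $M(a)$ generated by a limit $a$, such that $wg(a)$ is the ultimate value of $wg(a_\nu)$ whenever $\deg g<[M(a):M]$.

Let $w'$ belong to a nonzero convex subgroup $\Delta$. Choose $\nu$ with $\gamma_\mu-\gamma_\nu\in\Delta$ for all $\mu\ge\nu$, and choose $\pi\in K$ of value $\gamma_\nu$. Put $y=(a-a_\nu)/\pi$ and $y_\mu=(a_\mu-a_\nu)/\pi$. The residues $y_\mu w'$ are pairwise distinct. A polynomial over $Mw'$ of degree $<[M(a):M]$ which vanishes at $yw'$ vanishes at $y_\mu w'$ for all large $\mu$, so it is zero.

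Hence the powers $y^j$ with $j<[M(a):M]$ form a $0$-basis of $M[y]$ for $w'$. Clearing denominators shows that $M(a)|M$ is separated for $w'$. By transitivity, this contradicts the choice of $M$. □

## 5 The group of an immediate extension

Fix $M$ as in Lemma 10. Put $\kappa=\operatorname{gr}K=\operatorname{gr}M$, and let $\Bbbk$ be its quotient field. If $X$ is almost separated and $Y$ is any normed space, then (7), applied over $M$, gives

$$\operatorname{gr}(X\otimes M\otimes Y)=\operatorname{gr}(X\otimes M)\otimes_\kappa\operatorname{gr}(M\otimes Y).\tag{8}$$

We set $A=\operatorname{gr}(M\otimes M)$ and $G=\operatorname{Spec}A$. For a valued extension $L|K$ with values in $\Lambda$, we set $P_L=\operatorname{gr}(M\otimes L)$.

**Lemma 11** *$G$ is an affine group scheme over $\kappa$, and all algebraic quotients of $G_\Bbbk$ are unipotent. If $L$ is full, then $\operatorname{Spec}P_L$ is a $G$-torsor over $\operatorname{gr}L$.*

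Proof: For $z\in M\otimes M$, let $z_{ij}\in M^{\otimes r}$ be obtained by placing the two factors in positions $i$ and $j$, multiplying them if $i=j$. These maps do not lower values. So a point of $\operatorname{gr}(M^{\otimes r})$ with values in a $\kappa$-algebra yields points $g_{ij}$ of $G$.

Each $g_{ii}$ is the point $A\to\operatorname{gr}M=\kappa$ induced by multiplication, which we call $1$. By (8), the points $g_{12},g_{23},\dots$ can be prescribed freely and determine the original point. Using $r=3$, define $g_{12}g_{23}=g_{13}$. By functoriality, $g_{ij}g_{jk}=g_{ik}$ for all $r$ and all indices. This gives the group axioms.

In the same way, a point of $\operatorname{gr}(M\otimes M\otimes L)$ yields $g_{12}$ and two points $x_1,x_2$ of $\operatorname{Spec}P_L$. The rule $g_{12}x_2=x_1$ defines an action. If $L$ is full, then (8), and (7) applied over $L$, give
$$A\otimes_\kappa P_L=\operatorname{gr}(M\otimes M\otimes L)=P_L\otimes_{\operatorname{gr}L}P_L .$$
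As $P_L$ is nonzero and free over $\operatorname{gr}L$, this is the torsor property.

Finally, $A$ is the union of the subcomodules $\operatorname{gr}(V\otimes M)$, where $V\subset M$ is finite-dimensional. Let $V=V'\oplus Ke$. Extend a $0$-basis of $V'\otimes M$ to one of $V\otimes M$ by a vector $z\equiv e\otimes1$ modulo $V'\otimes M$. Then $z_{13}\equiv z_{12}$ modulo $V'\otimes M\otimes M$. So $G$ acts trivially on $\operatorname{gr}(V\otimes M)/\operatorname{gr}(V'\otimes M)$. Thus the regular representation is a union of unipotent representations. □

The homomorphisms $G\to\mathbb G_a$ are the **primitive** elements of $A$. They form a graded $\kappa$-module closed under $p$-th powers. For $x\in M$ put $\partial x=1\otimes x-x\otimes1$. The map $\partial$ is $K$-linear and commutes with $p$-th powers.

**Lemma 12** *For $x\in M\setminus K$ we have $w\,\partial x=\sup w(x-K)$, and the supremum is not attained. Every nonzero homogeneous primitive element is of the form $\overline{\partial x}$.*

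Proof: We have $\partial x=\partial(x-a)$ for $a\in K$, so $w\,\partial x\ge w(x-a)$. If $1,x-a$ is an $\varepsilon$-basis of its span, then (6) gives $w\,\partial x\le w(x-a)+\varepsilon$. The supremum is not attained because $M|K$ is immediate.

Let $\bar z$ be primitive of degree $\delta$, with $z\in V\otimes V$ and $1\in V$, where $V$ is finite-dimensional. Then $w(z_{12}+z_{23}-z_{13})>\delta+\varepsilon$ for some $\varepsilon>0$. Choose a linear map $\phi:V\to K$ with $\phi(1)=1$ which lowers values by at most $\varepsilon$, and put $x=(\phi\otimes\mathrm{id})z$. Applying $\phi$ to the first factor gives $w(z-\partial x)>\delta$. □

The next lemma is the only place where (W) enters the argument.

**Lemma 13** *Given finitely many homogeneous primitive elements, there are homogeneous primitive elements $h_1,\dots,h_m$ such that the $h_i^{p^j}$ are linearly independent over $\kappa$ and the given elements lie in their span.*

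Proof: Consider the module generated by the given elements under scalars and $p$-th powers. Choose homogeneous generators $h_i$, of degrees $\delta_i$, with $m$ minimal. Suppose that there is a nontrivial relation
$$\sum_{i,j}\bar c_{ij}h_i^{p^j}=0\qquad(c_{ij}\in K).$$
We may assume that all its terms have the same degree $\delta$. Let $I$ be the set of indices $i$ which occur, and let $\bar c_ih_i^{q_i}$ be the highest term in $h_i$. Choose the generators and the relation so that $\sum_{i\in I}q_i$ is minimal.

We claim that there are no homogeneous $y_i\in\kappa$, not all zero, with $\sum_{i\in I}\bar c_iy_i^{q_i}=0$. Otherwise we may assume that the nonzero terms of this sum have equal degree. There are at least two of them. Choose $l$ with $y_l\ne0$ and $q_l$ maximal, and for $i\ne l$ with $y_i\neq0$ substitute
$$h_i=h_i'+y_i\,(h_l/y_l)^{q_l/q_i}.$$
This is a homogeneous change of generators. It removes the term $h_l^{q_l}$, creates no higher power of $h_l$, and preserves the other highest terms. This contradicts minimality.

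Write $h_i=\overline{\partial x_i}$ and $f=\sum c_{ij}X_i^{p^j}$. The relation says that $w\,\partial f(x)>\delta$. By Lemma 12 there is $e\in K$ with $w(e-f(x))>\delta$.

For $a\in K^I$, put $\eta_i=\delta_i-w(x_i-a_i)>0$. The term $c_{ij}(x_i-a_i)^{p^j}$ has value $\delta-p^j\eta_i$. Since $\operatorname{gr}M=\kappa$, the claim shows that the terms of least value do not cancel. Hence
$$w(e-f(a))=\delta-\max_{i\in I}q_i\eta_i .$$
So $w(e-f(K^I))$ has supremum $\delta$ and no maximum.

If each variable occurs in only one term of $f$, then $f(K^I)$ is a finite-dimensional $K^q$-subspace of $K$ when $K|K^q$ is finite and $q=\max q_i$. (We add this finiteness to our standing assumptions; by (3) it holds in all our applications.) Then $e$ has a best approximation in it, a contradiction.

Otherwise some $\delta_i$ lies in $\Gamma$, because $\Gamma$ is divisible. Then $\delta$ and all $\delta_i$ with $i\in I$ lie in $\Gamma$. After rescaling, they are all $0$. By the claim, $f$ is now anisotropic, and we have a contradiction to (W). □

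A unipotent algebraic group is **split** if it is a successive extension of copies of $\mathbb G_a$. Quotients and extensions of split groups are split. Over a field, every torsor under a split group is trivial, and hence is an affine space.

**Theorem 14** *Every algebraic quotient $U$ of $G_\Bbbk$ is split.*

Proof: Suppose first that $U\subset\mathbb G_a^r$. The coordinates of $G_\Bbbk\to\mathbb G_a^r$ are $\Bbbk$-linear combinations of homogeneous primitive elements. So this map factors through $(h_i):G_\Bbbk\to\mathbb G_a^m$, with $h_i$ as in Lemma 13. No nonzero additive polynomial vanishes on the image of $(h_i)$, so that image is all of $\mathbb G_a^m$. Thus $U$ is a quotient of $\mathbb G_a^m$.

Next let $U$ be commutative, and let $U_i$ be the image of the $i$-fold Verschiebung. Then $U_i=0$ for large $i$, and $U/U_1$ embeds in some $\mathbb G_a^r$ [DG, IV, §3]. So $U/U_1$ is split. Each $U_i/U_{i+1}$ is a quotient of a Frobenius twist of $U/U_1$. Hence $U$ is split.

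In general we use induction on the nilpotency class $c\ge2$. The $c$-fold commutator morphism has central values and is a homomorphism in each variable. It therefore factors through $(U^{\rm ab})^c$, which is an affine space by the commutative case. The subgroup $Z$ generated by its image is central, smooth and connected.

By a theorem of Tits, a smooth connected unipotent group has a split normal subgroup such that every morphism from the affine line to the quotient is constant [CGP, B.3.2 and B.3.4]. For $Z$ this quotient must be trivial. So $Z$ is split, and $U/Z$ is split by induction. □

## 6 Proof of the amalgamation theorem

**Proposition 15** *Let $w$ be a valuation on $K$, trivial on $\mathbb F_p(t)$ and with divisible value group $\Gamma$. Let $(F,w)$ and $(N,w)$ be extensions such that $Fw\otimes_{Kw}Nw$ is a formally $t$-adic domain. Then $F\otimes_KN$ is a formally $t$-adic domain in each of the following cases.*

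*a) $F|K$ is separated.*

*b) $K|K^p$ is finite, $(K,w)$ satisfies the first two assumptions of Section 4, $F|K$ is almost separated, and the positive elements of $\Gamma$ are coinitial among those of $wF$ and of $wN$.*

Proof: Put $\kappa=\operatorname{gr}K$ and $D=\operatorname{gr}F\otimes_\kappa\operatorname{gr}N$. The groups $\Gamma$, $wF/\Gamma$ and $wN/\Gamma$ are torsion free. Hence $D$ is a directed union of Laurent polynomial rings over $Fw\otimes_{Kw}Nw$, and so it is a formally $t$-adic domain.

It suffices to show that $\operatorname{gr}(F\otimes N)$ is a formally $t$-adic domain. For then the tensor norm is a valuation, its residue field embeds in the quotient field of the graded ring, and Lemma 5 b) applies.

In case a), let $\Lambda$ be any ordered amalgam of $wF$ and $wN$ over $\Gamma$. By (7), $\operatorname{gr}(F\otimes N)=D$.

In case b), take a divisible ordered amalgam, divide it by the largest convex subgroup meeting $\Gamma$ trivially, and complete. The resulting group $\Lambda$ still contains $wF$ and $wN$, and it satisfies the third assumption of Section 4. Let $F'$ and $N'$ be maximal immediate extensions of $(F,w)$ and $(N,w)$. By (8),
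$$\operatorname{gr}(F\otimes N)\subset\operatorname{gr}(F\otimes M\otimes N)=\operatorname{gr}(F\otimes M)\otimes_\kappa\operatorname{gr}(M\otimes N)\subset P_{F'}\otimes_\kappa P_{N'} .$$
Since $\operatorname{gr}F'=\operatorname{gr}F$ and $\operatorname{gr}N'=\operatorname{gr}N$, the last ring is a free $D$-module. It therefore embeds in its base change $R$ to the quotient field $\Omega$ of $D$.

By Lemma 11, $\operatorname{Spec}R$ is a torsor under $(G\times G)_\Omega$. So $R$ is the directed union of the coordinate rings of the induced torsors under $(U\times U)_\Omega$, where $U$ runs through the algebraic quotients of $G_\Bbbk$. By Theorem 14 these are polynomial rings over $\Omega$. Hence $R$ is a formally $t$-adic domain. □

**Proof of Theorem 1:** We prove the following statement by induction on $n$.

*If $K$ is good, $F$ and $N$ are $t$-adic extensions of $K$, and $\operatorname{trdeg}F|K=n$, then $F\otimes_KN$ is a formally $t$-adic domain.*

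By Lemmas 7 and 5 a), this shows that $L^h\otimes_KN^h$ is a formally $t$-adic domain, where $h$ denotes henselization. By Lemma 5 c), every $t$-adic valuation of its quotient field extends the given ones. So the statement implies the theorem.

For a nonzero convex subgroup $H$ of $vK$, extend $w_H$ to $F$ and to $N$ by using the largest convex subgroups of $vF$ and $vN$ which meet $vK$ in $H$. Denote the residue fields by $K_H$, $F_H$ and $N_H$. They are $t$-adic, and $K_H$ is good by Lemma 8.

Call $H$ **large** if $\operatorname{trdeg}F_H|K_H=n$. The group $vK$ is large, and so is every convex subgroup containing a large one. We use two facts.

- If $H$ is large, then $F|K$ is separated for $w_H$, by Lemma 16 of the appendix.
- If $H$ is not large, then $F_H\otimes_{K_H}N_H$ is a formally $t$-adic domain, by induction.

Let $H_0$ be the intersection of all large subgroups. It contains $vt$.

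*Case 1: $H_0$ is not large.* Put $w=w_{H_0}$. Then $wK$ is nonzero and has no smallest nonzero convex subgroup. As in Lemma 10, separatedness for all large $H$ shows that $F|K$ is almost separated for $w$. The coinitiality condition holds because $wK$ is divisible and we used the largest convex subgroups over $H_0$. So Proposition 15 b) applies.

*Case 2: $H_0$ is large.* By Proposition 15 a), we may replace $K,F,N$ by $K_{H_0},F_{H_0},N_{H_0}$. Next, coarsen the valuations of $F$ and $N$ by the convex hulls of $vK$. These coarsenings are trivial on $K$, so Proposition 15 a) allows us to pass to their residue fields as well. Neither step changes $F_H$ or $N_H$ for $H\subsetneq H_0$.

We may thus assume that $vK$ is cofinal in $vF$ and $vN$, and that $F_H\otimes_{K_H}N_H$ is a formally $t$-adic domain for all $H$ with $0\ne H\ne vK$. By Lemma 6, it is enough to embed $F$ and $N$ over $K$ in a formally $t$-adic field. There are three possibilities.

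If $vK=\mathbb Z\,vt$, then $K$, $F$ and $N$ all have completion $\mathbb F_p((t))$.

If $vK$ has no largest proper convex subgroup, then each nonzero element of $F$ or $N$ is a $w_H$-unit for all sufficiently big proper $H$. The residue maps therefore embed $F$ and $N$, compatibly on $K$, in an ultraproduct of the quotient fields of the rings $F_H\otimes_{K_H}N_H$.

Finally, let $H\ne0$ be the largest proper convex subgroup. Then $w_H$ has rank 1 on $K$, $F$ and $N$. Pass to the completions. The field $\widehat K$ satisfies (W) by Lemma 8. Also, $1,t,\dots,t^{q-1}$ remains a $0$-basis of $\widehat K|\widehat K^q$, and $\widehat F|\widehat K$ is almost separated. By Proposition 15 b), $\widehat F\otimes_{\widehat K}\widehat N$ is a formally $t$-adic domain, and its quotient field contains $F$ and $N$. □

**Proof of Corollary 2:** It remains to embed an arbitrary $t$-adic field $E$ in a model of (1) + (PDOA). Suppose that $\ell$ is a prime and $va\notin\mathbb Z\,vt+\ell\,vE$. Then $E(a^{1/\ell})$ is again $t$-adic. Indeed, its residue field is unchanged, and a value $\beta$ with $0<\beta<vt$ would satisfy $\ell\beta\in\mathbb Z\,vt$, contrary to the choice of $a$.

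So a maximal $t$-adic algebraic extension of $E$ has a $\mathbb Z$-group as its value group. A maximal immediate extension of this field is a model of (1), and it satisfies (PDOA) by [K1, Theorem 5]. □

## 7 An example, and the size of extensions

**Proof of Theorem 3:** Let $L$ be the model of (1) constructed in [K1, Section 4], with its coarsening $w$ and its distinguished element $x$. The proof of [K1, Theorem 26] provides an immediate extension $(L(x_1)^h,w)$ and a pseudo-convergent sequence $(a_k)$ without a limit in it, such that
$$w(a_k^p-a_k+tx_1^p-x)=-1/p^k .$$
These values are negative, so they do not change when $x$ is replaced by $x+1$. By [K1, Lemma 25], adjoining a root of $X^p-X+tx_1^p-x-j$ gives an immediate extension, both for $j=0$ and for $j=1$. These extensions are also immediate for the finer valuation $v$.

If both embedded over $L$ in a $t$-adic field, subtraction would give an equation $a^p-a+tb^p=1$ there. If $a$ or $b$ has negative value, then so has the left side. Otherwise the left side has residue $0$. Both cases are impossible. □

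**Proof of Theorem 4:** Put $k=\mathbb F_p((t))$, and let $w$ be the coarsening of $v$ on $L$ belonging to $\mathbb Z\,vt$. It is trivial on $k$, and $Lw=k$ because $k$ is maximal. Since $L\ne k$, there is $y\in L$ with $wy<0$. For $x\in L$, write
$$x=\sum_{i<p^n}t^i\lambda_{n,i}(x)^{p^n}.$$
Then $\min_iw\lambda_{n,i}(x)=wx/p^n$. The map $C=\lambda_{1,0}$ is additive, $C^n=\lambda_{n,0}$, and

$$\lambda_{n,i}(x)=\sum_{j<p}t^j\lambda_{n+1,\,i+jp^n}(x)^p .\tag{9}$$

Assume that $\operatorname{trdeg}L|k<2^{\aleph_0}$. Take an elementary substructure $(L',w,k')$ of $(L,w,k)$ of cardinality $<2^{\aleph_0}$ which contains $t$, $y$ and a transcendence basis of $L|k$. Then $L'w=k'$, and $L'$ and $k'$ are closed under all $\lambda_{n,i}$.

There is $c\in k$ such that for each $n$ the elements $\lambda_{n,i}(c)$, $i<p^n$, are algebraically independent over $k'$. To see this, note that $(\lambda_{n,i})_i:k\to k^{p^n}$ is a homeomorphism. By Mycielski's theorem [M], there is a set $S\subset k$ of cardinality $2^{\aleph_0}$ such that, for each $n$, all $\lambda_{n,i}(c)$ with $c\in S$ are algebraically independent over $\mathbb F_p(t)$. Removing at most $|k'|$ elements from $S$ makes them independent over $k'$.

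Put $k_n=k'(\lambda_{n,i}(c)\mid i<p^n)$ and $E_n=L'k_n$. These fields increase with $n$, and $E_nw=k_n$. Put $x=cy$, so that $C^nx\in E_n$.

Choose $\pi\in L'$ with $w\pi=wy/p^{n+1}$. The residue of $C^{n+1}x/\pi$ is $\lambda_{n+1,0}(cb)$ for some nonzero $b\in k'$. Replacing $c$ by $cb$ changes the components of each level by an invertible $k'$-linear substitution. So (9) shows that this residue is transcendental over $k_n$.

By (2), there is $z\in L$ with $w(z-Cz-x)\ge0$, namely $z=\sum t^iX_i^p$. Then $wz=wy$. Put $z_n=\sum_{j\le n}C^jx\in E_n$. As $z-z_{n+1}\equiv C^{n+2}z$ modulo $\mathcal O_w$, we have $w(z-z_{n+1})>w\pi$. Hence $(z-z_n)/\pi$ and $(z_{n+1}-z_n)/\pi$ have the same residue, and it is transcendental over $E_nw$. Consequently

$$w\big(g(z)-g(z_{n+1})\big)>wg(z_{n+1})\qquad\text{for all nonzero }g\in E_n[X].\tag{10}$$

Now let $g$ be a nonzero polynomial over $L'k$. After clearing denominators, we can write $g=\sum b_jg_j$, where the $g_j\in E_n[X]$ are nonzero for some $n$ and the $b_j\in k$ are linearly independent over $\bigcup_mk_m$. Then $wg(z_{n+1})=\min_jwg_j(z_{n+1})$. By (10), this finite value equals $wg(z)$. So $z$ is transcendental over $L'k$, although $L'$ contains a transcendence basis of $L|k$. This is a contradiction. □

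## 8 Appendix: Residually transcendental extensions

The following lemma rests on the connection between definable types and separated extensions; see [CD].

**Lemma 16** *Let $(K,w)$ be henselian and defectless. If $\operatorname{trdeg}Fw|Kw=\operatorname{trdeg}F|K<\infty$, then $F|K$ is separated.*

Proof: We may assume that $w$ is nontrivial on $K$ and that $F$ is algebraically closed. Every finite extension of $K$ has a $0$-basis, so by transitivity we may assume that $K$ is algebraically closed too.

Then $F$ is algebraic over a rational function field $K(x_1,\dots,x_n)$ with the Gauss valuation. By quantifier elimination for algebraically closed valued fields, the type of $(x_1,\dots,x_n)$ over $K$ is definable. Over a model, definability of a type passes to tuples algebraic over a realization [HL, §2.3]. So for linearly independent $e_1,\dots,e_r\in F$, the relation
$$w\sum a_ie_i\le w\sum b_ie_i$$
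between $a,b\in K^r$ is defined by a formula with parameters from $K$.

Let $K'$ be a maximal immediate extension of $K$. It is algebraically closed, hence an elementary extension of $K$. The same formula therefore defines on $K'^{\,r}$ a total preorder which obeys the ultrametric law and is compatible with scalars. The argument with the nests (5) uses only these properties, so $K'^{\,r}$ has a $0$-basis for this preorder. The existence of such a basis is an elementary statement, and so it holds over $K$. □
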